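# Gaussian statistics of a laser beam in the atmosphere: the long-distance limit and its first correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field of a laser beam in turbulence is commonly assumed to become Gaussian after a long path. This assumption is proved for the white-noise paraxial equation with the von Karman spectrum. The source and the medium are fixed, and only the distance $z$ grows. Moments of every order are obtained together with their first non-Gaussian correction and an error bound that is uniform in the outer scale. For the Tatarskii spectrum the scintillation index exceeds unity by an explicit term of order $z^{-1/2}$. The same mechanism dominates the transmittance fluctuations of a finite receiver. Their relative variance decays as $z^{-1/2}$, whereas the Gaussian approximation gives $z^{-1}$ for a fixed aperture and $z^{-4}$ for an aperture comparable to the beam.

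## I. Introduction

Classical and quantum free-space links are limited by the intensity noise that turbulence imposes on the beam. This noise is described by the fourth and higher moments of the field. The moments obey closed equations, but no general solution is known beyond the second order.

Baskov and Chumak [1] assumed Gaussian statistics at long distances. They expressed the fourth moment through the average photon distribution and applied it to aperture averaging. Baskov [2] later added correlations of photon trajectories in a random-force approximation.

Corrections to Gaussian statistics have also been studied by formal asymptotic methods. These include path integrals [3,4], the Huygens–Fresnel approximation for beams with an inner scale [5], and diagram expansions [6]. The factor $n(n-1)$ in the correction to the $n$th intensity moment is known from this literature, as are the role of the inner scale [7] and the two-scale character of aperture averaging [8]. These derivations do not bound the discarded terms.

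Rigorous results have required a small parameter in the medium. Garnier and Sølna [9] found the fourth moment of a wide beam under weak coupling. Gu and Komorowski [10] proved Gaussian fluctuations in Fourier space, also under weak coupling. The strongest result known to us is that of Bal and Nair [11]. They prove convergence to a circular Gaussian field when the coupling $\epsilon$ tends to zero, the source width is at least $1/\epsilon$, and the optical depth grows like a power of $\ln|\ln\epsilon|$. They note that a direct analysis at large distance seems out of range.

This paper carries out the direct analysis. No weak-coupling or wide-beam limit is taken. We prove the Gaussian limit at all orders with an algebraic rate, and we find the leading correction with a controlled remainder.

Section II states the results. Section III collects estimates for independent photons. The proofs are in Sec. IV, with three auxiliary calculations in the Appendices. Scintillation and aperture averaging are treated in Sec. V, and the scope of the results is discussed in Sec. VI.

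## II. Moments of the light field and their long-distance form

Lengths are measured in units of the inner scale $l_0'$. We put $t=z/q_0$, where $q_0$ is the optical wave number. The field $u(t,x)$, $x\in\mathbb R^2$, obeys the Stratonovich equation

$$du=\tfrac i2\Delta u\,dt+iu\circ dB,\qquad \langle dB(x)\,dB(y)\rangle=dt\int\sigma(k)e^{ik\cdot(x-y)}dk, \tag{1}$$

$$\sigma(k)=\frac{A\,e^{-k^2}}{(k^2+L_0^{-2})^{11/6}},\qquad A=2\pi\cdot0.033\,C_n^2q_0^3. \tag{2}$$

The outer scale satisfies $1\le L_0<\infty$. The source $u_0$ is any Schwartz function of unit $L^2$ norm, and $I=|u|^2$.

Throughout, $t\ge1$. The constants $c,C>0$ may depend on $A$, $u_0$, the order of the moment and auxiliary exponents, but never on $t$ or $L_0$. The estimates therefore survive the limit $L_0\to\infty$ at fixed $t$, which is what we mean by the Tatarskii spectrum. A quantity is *negligible* if it is $O(t^{-N})$ for every $N$.

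Define

$$D(x)=\int(1-\cos k\cdot x)\sigma\,dk,\qquad a=\tfrac14\int k^2\sigma\,dk,\qquad v=\tfrac23at^3. \tag{3}$$

In the notation of [1], $\langle q^2\rangle_T=4at$ and $\langle r^2\rangle_T=2v$. With $w(x)=(1+|x|)^{-1/3}$,

$$c\min(1,x^2)\le D\le ax^2,\qquad |D-ax^2|\le Cx^4,\qquad |\nabla^2D|\le Cw, \tag{4}$$

where $\nabla^2D$ is the Hessian. The last bound follows by cutting the integral smoothly at $|k|=1/|x|$ and integrating the outer part by parts once.

We use the following facts from Dawson and Papanicolaou [12]. Equation (1) has a unique solution $u=U_tu_0$, and it conserves the $L^2$ norm. The moments

$$\Gamma_{2n}(X,Y)=\Big\langle\prod_{j=1}^nu(t,x_j)\bar u(t,y_j)\Big\rangle \tag{5}$$

obey $\partial_t\Gamma_{2n}=(\mathcal L-V)\Gamma_{2n}$, where

$$\mathcal L=\tfrac i2(\Delta_X-\Delta_Y),\qquad V=\tfrac12\int\sigma(k)\Big|\sum_je^{ik\cdot x_j}-\sum_je^{ik\cdot y_j}\Big|^2dk. \tag{6}$$

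The same equation holds for moments with unequal numbers of $u$ and $\bar u$. We write $\rho_t=\Gamma_2$.

A kernel $M(X,Y)$ is regarded as an operator on $L^2(\mathbb R^{2n})$. Its trace, Hilbert–Schmidt and operator norms are denoted by $\|M\|_1$, $\|M\|_2$ and $\|M\|_\infty$. For maps acting on kernels, $\|\cdot\|_{p\to q}$ is the induced norm. For each permutation $\pi$ put $V_\pi=\sum_jD(x_j-y_{\pi(j)})$, and let

$$\Phi_t=e^{t(\mathcal L-V)},\qquad \Phi^\pi_t=e^{t(\mathcal L-V_\pi)},\qquad \Psi_t=\sum_\pi\Phi_t^\pi. \tag{7}$$

Here $\Phi_t$ is the exact propagator, and $\Psi_t$ is the one prescribed by Gaussian statistics.

**Result 1.** *For every $n$,*

$$\|\Phi_t-\Psi_t\|_{2\to2}\le Ct^{-1/2},\qquad \|\Phi_t-\Psi_t\|_{1\to\infty}\le Ct^{-4n-1/(4n)}. \tag{8}$$

In particular, for all normalized transmitted and received modes $f$ and $g$,

$$\big\langle|(g,U_tf)|^{2n}\big\rangle=n!\,\big\langle|(g,U_tf)|^2\big\rangle^n+O(t^{-4n-1/(4n)}), \tag{9}$$

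uniformly in $f$ and $g$. For fixed localized modes the main term is of order $t^{-4n}$.

To state the correction, put $r=(x+y)/2$, $b=x-y$ and $G(r)=(2\pi v)^{-1}e^{-r^2/2v}$. For $0<\tau<1$ let $h=\tau^2(3-\tau)/2$ and $b'=b-t\tau^2(1-\tau)k$. Define

$$\begin{aligned}J_{\tau,k}(x,y)={}&G(r)\,k\cdot\Big[\tfrac{3\tau-1}2\,b'-2t\tau^2(1-\tau)^2k-it(1-\tau)\frac rv\Big]\\&\times\exp\Big[i\Big(hk+\frac{3b}{2t}\Big)\cdot r-\frac{at}4b'^2-\frac v2\tau^3(1-\tau)^3k^2\Big],\end{aligned} \tag{10}$$

$$K_t(x,y;x',y')=t\int_0^1d\tau\int dk\,\sigma(k)\,J_{\tau,k}(x,y)\,J_{\tau,-k}(x',y'). \tag{11}$$

**Result 2.** *For every $n\ge2$, with $\kappa=1/(64n^2)$, uniformly in $X$ and $Y$,*

$$\begin{aligned}\Gamma_{2n}=\sum_\pi\Big[&\prod_j\rho_t(x_j,y_{\pi(j)})\\&+\sum_{i<j}K_t(x_i,y_{\pi(i)};x_j,y_{\pi(j)})\prod_{l\ne i,j}\rho_t(x_l,y_{\pi(l)})\Big]+O(t^{-3n-1/2-\kappa}).\end{aligned} \tag{12}$$

*Moments with unequal numbers of $u$ and $\bar u$ are negligible.*

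The first term in (12) is $O(t^{-3n})$ and the second is $O(t^{-3n-1/2})$.

## III. Propagator of independent photons

The maps $\Phi_t$ and $\Phi^\pi_t$ are contractions in $\|\cdot\|_2$. By the Trotter formula they are also contractions in $\|\cdot\|_1$, since multiplication by $e^{-sV}$ or $e^{-sV_\pi}$ is an average of maps $M\mapsto UMU'$ with unitary $U,U'$.

Their adjoints are their complex conjugates. Every operator estimate below therefore has an adjoint version, in which the order of factors is reversed and $1\to2$ becomes $2\to\infty$.

Permuting the $y_j$ preserves $\mathcal L$, $V$ and all three norms, so it suffices to describe $\pi=\mathrm{id}$. Put $r_j=(x_j+y_j)/2$, $b_j=x_j-y_j$ and $\xi_j=-i\nabla_{r_j}$. Then $\mathcal L=-\xi\cdot\nabla_b$. The corresponding variables for a general pairing are $b^\pi$ and $\xi^\pi$. The transform $\hat M(\xi,b)=\int e^{-i\xi\cdot r}M\,dr$ satisfies $|\hat M|\le\int|M|dr\le\|M\|_1$.

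The photons interact through $W_\pi=V-V_\pi$. The Cauchy–Schwarz inequality gives $0\le V\le nV_\pi$, so $|W_\pi|\le nV_\pi$. Explicitly,

$$W_{\rm id}=4\sum_{i<j}\int\sigma(k)\sin\frac{k\cdot b_i}2\sin\frac{k\cdot b_j}2\,e^{ik\cdot(r_i-r_j)}dk. \tag{13}$$

Each term is a second difference of $D$. Hence (4) gives $|W_{\rm id}|\le C|b|^2\sum_{i<j}w(r_i-r_j)$ for $|b|\le1$.

As in [1], the independent motion is solved by characteristics:

$$\widehat{\Phi^{\rm id}_tM}=m_t(\xi,b)\,\hat M(\xi,b-t\xi),\qquad m_t=\exp\Big[-\sum_j\int_0^tD(b_j-s\xi_j)ds\Big]. \tag{14}$$

The function $\sqrt D$ is even and subadditive, so $D(b)\le8D(b-s\xi)+2D(b-2s\xi)$. Integrate this over $0<s<t/2$, and repeat the argument from the other end of the segment. This gives

$$m_t\le\exp\Big\{-\frac t{36}\big[V_{\rm id}(b)+V_{\rm id}(b-t\xi)\big]\Big\}. \tag{15}$$

On the set $\Omega=\{|b|\le1,\ |b-t\xi|\le1\}$ we thus have $m_t\le e^{-ctb^2-ct^3\xi^2}$. Outside $\Omega$ we have $(1+V_{\rm id})m_t\le Ce^{-ct}$.

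Four estimates follow:

$$\|\Phi_t^\pi\|_{1\to2}\le Ct^{-2n}, \tag{16a}$$

$$\|W_\pi\Phi_t^\pi\|_{2\to2}\le Ct^{-3/2}, \tag{16b}$$

$$\|\Phi_t^\pi W_\pi M\|_2\le Ct^{-2n-1}\mathcal S_\pi(M)+Ce^{-ct}\|M\|_2, \tag{16c}$$

$$\|\Phi_t^\pi\Phi_t^{\pi'}\|_{2\to2}+t\|\Phi_t^\pi W_\pi\Phi_t^{\pi'}\|_{2\to2}\le Ct^{-2}\quad(\pi\ne\pi'). \tag{16d}$$

Here $\mathcal S_{\rm id}(M)=\sup_b\sum_{i<j}\int w(r_i-r_j)|M|dr\le C\|M\|_1$, and $\mathcal S_\pi$ is defined in the same way in the variables of $\pi$.

In each case the complement of $\Omega$ contributes $O(e^{-ct})$ in the $2\to2$ norm. Estimate (16a) then follows from $\int_\Omega m_t^2\le Ct^{-4n}$.

For (16b) we use the fractional Hardy inequality in the plane, $\||r|^{-1/3}F\|_{L^2}\le C\||\xi|^{1/3}F\|_{L^2}$ [13]. It bounds the norm by $C\sup_\Omega|b|^2|\xi|^{1/3}m_t\le Ct^{-3/2}$.

For (16c) write $\Phi_t^{\rm id}=e^{t\mathcal L}m_t(-\xi,b)$. When $|b|\le1$ we have $|\widehat{W_{\rm id}M}|\le C|b|^2\mathcal S_{\rm id}(M)$, and $\int_\Omega|b|^4m_t^2\le Ct^{-4n-2}$.

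For (16d) choose $i$ with $\pi(i)\ne\pi'(i)$. Then $b_i^\pi$ and $\xi_i^{\pi'}$ are canonically conjugate. Computing a Hilbert–Schmidt norm in this pair of variables gives

$$\|f(b_i^\pi)\,g(\xi_i^{\pi'})\|_{2\to2}\le(2\pi)^{-1}\|f\|_{L^2}\|g\|_{L^2}. \tag{17}$$

By (15), up to $O(e^{-ct})$, both $\Phi_t^\pi$ and $t\Phi_t^\pi W_\pi$ are bounded operators followed on the right by $e^{-ct|b_i^\pi|^2}$. Likewise $\Phi_t^{\pi'}$ is $e^{-ct^3|\xi_i^{\pi'}|^2}$ times a bounded operator. Now (17) gives (16d).

Finally, $\hat\rho_0$ is a Schwartz function equal to one at the origin. Equations (4), (14) and (15) with $n=1$ therefore give

$$\rho_t(x,y)=G(r)\,e^{3ir\cdot b/2t-atb^2/4}+O(t^{-7/2}),\qquad |\rho_t|\le Ct^{-3}e^{-ctb^2}+Ce^{-ct}. \tag{18}$$

## IV. Long-distance solution of the moment equation

Put $E_t=\Phi_t-\Psi_t$. Duhamel's formula reads

$$\Phi_t-\Phi_t^\pi=-\int_0^t\Phi^\pi_{t-s}W_\pi\Phi_s\,ds=-\int_0^t\Phi_sW_\pi\Phi^\pi_{t-s}\,ds. \tag{19}$$

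Expanding $E_t^2$ and using (19), we obtain the exact identity

$$E_{2t}=E_t^2-\sum_{\pi\ne\pi'}\Phi_t^\pi\Phi_t^{\pi'}-\sum_\pi\int_0^t\big(\Phi^\pi_{2t-s}W_\pi\Phi_s+\Phi_sW_\pi\Phi^\pi_{2t-s}\big)ds. \tag{20}$$

All terms except $E_t^2$ are small. The difficulty is to show that $E_t$ ever becomes small, because the early interaction of the photons is strong.

### A. Separation of the pairings

The argument uses ideas from scattering theory, namely Cook's method, positive commutators and Enss's phase-space decomposition [14].

Fix $0<\delta\le1/2$ and a kernel with $\|M\|_2=1$, and put $M_s=\Phi_sM$. Let $\chi_\pi$ be the indicator of $|b^\pi|\le\delta$. Let $\chi_{\rm out}$ be the indicator of the set where all $\chi_\pi$ vanish. Define the projections $Q_\pi=\chi_\pi\mathbf 1\{|\xi^\pi|\le\sqrt\delta\}$. In this subsection $C$ does not depend on $\delta$ or $M$.

Appendix A shows that $V\ge c_\delta>0$ on the support of $\chi_{\rm out}$. Since $\partial_s\|M_s\|_2^2=-2(M_s,VM_s)$,

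$$\int_0^\infty\|\chi_{\rm out}M_s\|_2^2\,ds\le\frac1{2c_\delta}. \tag{21}$$

Next we show that a component with large $\xi^\pi$ cannot stay near $b^\pi=0$. Drop the index $\pi$ on $b$ and $\xi$, and split $b$ into parts parallel and perpendicular to $\xi$. Let $p(y)$ be the odd function that equals $y$ on $[0,\delta]$, falls linearly to zero at $y=1$, and vanishes beyond. Put

$$\mathcal A=|\xi|^{-1}p(b_\parallel)\,\mathbf 1\{|b_\perp|\le\delta\}\,\mathbf 1\{|\xi|>\sqrt\delta\}.$$

Then $|\mathcal A|\le\sqrt\delta$ and $\xi\cdot\nabla_b\mathcal A\ge\chi_\pi-Q_\pi-2\delta$. Moreover $\mathcal A$ is supported in $|b|\le2$, where $V\le C$. Therefore

$$\begin{aligned}\partial_s(M_s,\mathcal AM_s)&=\big(M_s,(\xi\cdot\nabla_b\mathcal A)M_s\big)-2\,\mathrm{Re}\,(VM_s,\mathcal AM_s)\\&\ge\|(\chi_\pi-Q_\pi)M_s\|_2^2-C\sqrt\delta.\end{aligned}$$

Integrate this over $[0,T]$ and add (21). If $T=T(\delta)$ is large enough, there is an $s\in[0,T]$, depending on $M$, such that

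$$\|\chi_{\rm out}M_s\|_2^2+\sum_\pi\|(\chi_\pi-Q_\pi)M_s\|_2^2\le C\sqrt\delta.$$

For $\pi\ne\pi'$, Eq. (17) gives $\|Q_\pi Q_{\pi'}\|_{2\to2}\le C\delta^{3/2}$. Hence

$$\|\chi_\pi\chi_{\pi'}M_s\|_2^2=(\chi_\pi M_s,\chi_{\pi'}M_s)\le C\delta^{1/4}.$$

Since $|1-\sum_\pi\chi_\pi|\le\chi_{\rm out}+\sum_{\pi\ne\pi'}\chi_\pi\chi_{\pi'}$, it follows that

$$\Big\|M_s-\sum_\pi Q_\pi M_s\Big\|_2\le C\delta^{1/8}. \tag{22}$$

From this moment on, each piece evolves almost without interaction. By (14), kernels in the range of $\Phi^\pi_{s'}Q_\pi$ are supported in $|b^\pi|\le\sqrt\delta\,(1+s')$. Together with (16b), this gives

$$\int_0^\infty\|W_\pi\Phi^\pi_{s'}Q_\pi\|_{2\to2}\,ds'\le C\int_0^\infty\min\{\delta(1+s')^2,\,s'^{-3/2}\}\,ds'\le C\delta^{1/7}.$$

By (19) and (22), for every $t\ge T$,

$$\Big\|\Phi_tM-\sum_\pi\Phi^\pi_{t-s}Q_\pi M_s\Big\|_2\le C\delta^{1/8}. \tag{23}$$

Now take $t\ge2T$. Apply $\Psi_t$ to (23), discard the cross terms by (16d), and compare with (23) at time $2t$. We find

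$$\|\Psi_t\Phi_tM-\Phi_{2t}M\|_2\le C(\delta^{1/8}+t^{-2}).$$

On the other hand, (19) and (16b) give $\|\Psi_t\Phi_t-\Psi_{2t}\|_{2\to2}\le Ct^{-1/2}$. Since $\delta$ is arbitrary, $e(t):=\sup_{L_0}\|E_t\|_{2\to2}$ tends to zero.

### B. Rate of convergence

Equations (20), (16b) and (16d) give $e(2t)\le e(t)^2+Ct^{-1/2}$. Once $e(t)\le1/2$, the quantity $y(t)=\sqrt t\,e(t)$ satisfies $y(2t)\le y(t)/\sqrt2+C$. It is therefore bounded, which proves the first estimate in (8).

Next, the identity $\Phi_{2t}=\Psi_t\Phi_t+E_t\Phi_t$ implies

$$\|\Phi_{2t}\|_{1\to2}\le Ct^{-2n}+e(t)\|\Phi_t\|_{1\to2}.$$

For large $t$ we have $e(t)\le2^{-2n-1}$, and the same iteration gives

$$\|\Phi_t\|_{1\to2}\le Ct^{-2n},\qquad \|\Phi_t\|_{1\to\infty}\le Ct^{-4n}. \tag{24}$$

We now estimate (20) in the $1\to2$ norm. The term $E_t^2$ is $O(t^{-2n-1/2})$. So are the cross terms and the second integral, as is seen by splitting off a factor of type (16a) on the right.

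By (16b), (16c) and (24), the first integrand is at most $C\min\{t^{-2n-1},\,t^{-3/2}s^{-2n}\}$. Cutting the integral at $s=t^{1-1/(4n)}$, we obtain

$$\|E_t\|_{1\to2}\le Ct^{-2n-1/(4n)}. \tag{25}$$

Finally, consider (20) in the $1\to\infty$ norm. The term $E_t^2$ is bounded by (25) and its adjoint. In the cross terms and the first integral, splitting off $\Phi^\pi_{t/2}$ on the left gains a further factor $t^{-2n}$. The second integral is handled by taking adjoints. This completes the proof of Result 1.

### C. Moments at given points

Put $\theta=1/(16n^2)$, $\varepsilon=\theta/(8n+4)$ and $\lambda=t^{1/2+\varepsilon}$. Let $\varphi$ be a real even Schwartz function whose Fourier transform equals one on the unit disc. Let $\varphi_\lambda(x)=\lambda^2\varphi(\lambda x)$.

By (14), the average momentum distribution is the initial one convolved with the law whose characteristic function is $e^{-tD}$. This law has zero mean, and all its cumulants are $O(t)$. Jensen's inequality and conservation of the norm then give, for all integers $m\ge2$ and $\ell\ge1$,

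$$\big\langle\||\nabla|^mu\|_{L^2}^{2\ell}\big\rangle\le\big\langle\||\nabla|^{m\ell}u\|_{L^2}^2\big\rangle\le Ct^{m\ell}.$$

Also $\sup|u-\varphi_\lambda*u|\le C\lambda^{1-m}\||\nabla|^mu\|_{L^2}$. Thus every moment of $\sup|u-\varphi_\lambda*u|$ is negligible, while the moments of $\sup|u|$ grow at most polynomially. We may therefore smooth any field moment with $\varphi_\lambda$ in all its variables.

For unequal numbers of $u$ and $\bar u$, Appendix A gives $V\ge c$. The $L^2$ norm of such a moment is then $O(e^{-ct})$, and its smoothed value is negligible. This proves the last statement of Result 2.

The smoothed $\Gamma_{2n}$ equals $(\lambda\|\varphi\|_{L^2})^{2n}(N,\Phi_tM)$. Here $M=\prod_ju_0(x_j)\bar u_0(y_j)$, and $N$ is a product of normalized translates of $\varphi_\lambda$. Each factor $f$ of $M$ or $N$ has unit norm and satisfies, for some $x_0$ and all $m$,

$$\int|x-x_0|^m|f|^2dx\le C_m,\qquad \int|p|^m|\hat f|^2dp\le C_mt^m. \tag{26}$$

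Appendix B shows that for such $f$ and $0<s\le t$,

$$\Big\langle\sup_x\int w(x-y)\,|U_sf(y)|^2dy\Big\rangle\le Ct^\varepsilon s^{-1/2}. \tag{27}$$

The kernel $\Phi_sM$ is the average of a product of $2n$ such solutions. Applying $|fg|\le(|f|^2+|g|^2)/2$ to each pair, we find $\mathcal S_\pi(\Phi_sM)\le Ct^\varepsilon s^{-1/2}$. Hence, by (16c),

$$\|\Phi^\pi_{t'}W_\pi\Phi_sM\|_2\le Ct^{-2n-1+\varepsilon}s^{-1/2}\qquad(t/4\le t'\le t). \tag{28}$$

Using (28) in the derivation of (25) improves that bound to $\|E_{t/2}M\|_2\le Ct^{-2n-1/2+\varepsilon}$. Both estimates also hold for the adjoint maps acting on $N$.

We now evaluate $(N,E_tM)$ from (20), with $t/2$ in place of $t$. There are three kinds of error.

1. The term $E_{t/2}^2$ and the cross terms contribute $O(t^{-4n-1+2\varepsilon})$.
2. By (28) and (16a), the range $s<t^{1-\theta}$ of each integral contributes $O(t^{-4n-1/2-\theta/2+\varepsilon})$.
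3. For $t^{1-\theta}\le s\le t/2$ we replace $\Phi_s$ by $\Phi_s^\pi$. The difference is $E_s+\sum_{\pi'\ne\pi}\Phi_s^{\pi'}$. By (25), (16a), (16b) and (16d), each integrand changes by at most $Ct^{-2n-3/2}s^{-2n-1/(4n)}$. The integral of this is $O(t^{-4n-1/2-1/(8n)})$.

The two remaining integrals join into one:

$$(N,E_tM)=-\sum_\pi\int_{t^{1-\theta}}^{t-t^{1-\theta}}\big(N,\Phi^\pi_{t-s}W_\pi\Phi^\pi_sM\big)\,ds+O(t^{-4n-1/2-\theta/2+\varepsilon}). \tag{29}$$

After multiplication by $\lambda^{2n}$ the error becomes $O(t^{-3n-1/2-\theta/4})$, and $\theta/4=\kappa$.

The kernel $\Psi_tM$ is the first term of (12). Appendix C shows that the integral in (29) gives the second term to the required accuracy. This proves Result 2.

## V. Scintillation index and aperture averaging

For $n=2$, Eq. (12) reads

$$\begin{aligned}\langle I(x)I(x')\rangle={}&\langle I(x)\rangle\langle I(x')\rangle+|\rho_t(x,x')|^2\\&+K_t(x,x;x',x')+K_t(x,x';x',x)+O(t^{-13/2-\kappa}).\end{aligned} \tag{30}$$

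With (18), the first line is the classical part of the fourth moment proposed in [1]. For a coherent input the output is coherent in each realization of the medium, so the shot-noise term of [1] is simply added.

Below, $|x|$ and the receiver radius $R$ are at most a fixed multiple of $\sqrt v$. Fix $L_0$ and let $x=\sqrt v\,\bar x$. By (12), (18) and the method of moments, the finite-dimensional distributions of $y\mapsto u(t,x+y/\sqrt t)/\sqrt{G(x)}$ converge to those of a circular Gaussian field with covariance

$$\exp\big[i\sqrt{3a/2}\;\bar x\cdot(y-y')-a(y-y')^2/4\big].$$

In particular, $I/\langle I\rangle$ becomes exponentially distributed.

At coinciding points, Eq. (10) simplifies to

$$J_{\tau,k}(x,x)=it(1-\tau)\,e^{-v\omega k^2/2}\;k\cdot\nabla\big[G(x)e^{ihk\cdot x}\big], \tag{31}$$

where $\omega=\tau^3(1-\tau)^2(1-\tau/4)$. Therefore

$$\frac{\langle I^n\rangle}{\langle I\rangle^n}=n!\Big[1+\frac{n(n-1)}2Z_t(x)\Big]+O(t^{-1/2-\kappa}), \tag{32}$$

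$$Z_t(x)=t^3\int_0^1d\tau\,(1-\tau)^2\int dk\,\sigma(k)\Big[h^2k^4+\frac{(k\cdot x)^2}{v^2}\Big]e^{-v\omega k^2}.$$

For the Tatarskii spectrum, $a=\pi\Gamma(1/6)A/4$ and the $k$ integrals are elementary. Restoring the inner scale, the scintillation index is

$$\sigma^2=1+2\Big(\frac{l_0'^2}v\Big)^{1/6}\Big[c_0+c_1\frac{x^2}v+o(1)\Big], \tag{33}$$

$$c_0=\int_0^1\frac{\tau^{1/2}(3-\tau)^2\,d\tau}{4(1-\tau)^{1/3}(1-\tau/4)^{7/6}},\qquad c_1=3\int_0^1\frac{(1-\tau)^{5/3}\,d\tau}{\tau^{1/2}(1-\tau/4)^{1/6}}.$$

Since $v\propto z^3$, the limit is approached from above as $z^{-1/2}$. The coefficients do not depend on the source.

### Aperture averaging

Let $\eta=\int_{|x|\le R}I\,dx$ and $\sigma_\eta^2=\langle\eta^2\rangle/\langle\eta\rangle^2-1$. By (18), $\langle\eta\rangle=(1-e^{-R^2/2v})[1+O(t^{-1/2})]$.

Integrate (30) over the disc in both variables. The first $K_t$ term is evaluated from (31) by the divergence theorem. The second is bounded by (C3). The result is

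$$\sigma_\eta^2=S_t(R)+Z_t[R]+O\Big(t^{-1/2}\big[t^{-\kappa}+(1+R\sqrt t)^{-1}\big]\Big). \tag{34}$$

Here $S_t(R)=\langle\eta\rangle^{-2}\iint|\rho_t|^2\le C/(1+R^2t)$ is the Gaussian contribution studied in [1]. The additional term is

$$Z_t[R]=t^3\Big(\frac{R/v}{e^{R^2/2v}-1}\Big)^2\int_0^1d\tau\,(1-\tau)^2\int dk\,\sigma(k)\,k^2\,\mathrm J_1^2(h|k|R)\,e^{-v\omega k^2}, \tag{35}$$

where $\mathrm J_1$ is the Bessel function.

Consider the Tatarskii spectrum and any receiver with $R\,t^{1/4}\to\infty$. This includes every fixed aperture. Then $S_t$ and the error in (34) are $o(t^{-1/2})$. Rescaling $k$ by $\sqrt v$ and using dominated convergence, we obtain

$$\sigma_\eta^2=\Big(\frac{l_0'^2}v\Big)^{1/6}\big[F(R/\sqrt v)+o(1)\big], \tag{36}$$

$$F(\varrho)=\frac{12}{\Gamma(1/6)}\Big(\frac{\varrho}{e^{\varrho^2/2}-1}\Big)^2\int_0^1d\tau\,(1-\tau)^2\int_0^\infty dk\,k^{-2/3}\,\mathrm J_1^2(hk\varrho)\,e^{-\omega k^2}.$$

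The function $F$ is continuous and strictly positive, and $F(0)=c_0$.

The Gaussian term alone decays as $z^{-1}$ for a fixed aperture and as $z^{-4}$ for $R\sim\sqrt v$. Equation (36) shows that the true decay is $z^{-1/2}$ in both cases.

## VI. Discussion

The assumption of [1] is correct at each point, but it does not determine the fluctuations of the collected power. The Gaussian term is correlated only over the speckle size $t^{-1/2}$, and a receiver averages it away. The correction $K_t$ is locally smaller, but it is correlated across the whole beam. It describes deflection and focusing by eddies comparable to the beam radius. This is the large-scale component anticipated in [2,8].

The difference can be large. Take the example of [1], with $z=20$ km, $C_n^2=2.5\times10^{-14}\,\mathrm m^{-2/3}$, $q_0=10^7\,\mathrm m^{-1}$ and $l_0'=1$ mm. The prefactor in (36) is about $0.1$. The large-aperture Gaussian value $4/(\langle q^2\rangle_T\langle r^2\rangle_T)$ is about $10^{-6}$. These numbers compare terms of the expansion only, because the constants in the remainders have not been computed.

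The results have the following limits.

- They concern the white-noise paraxial model with a nonzero inner scale.
- The order $n$ is fixed as $z\to\infty$. Nothing is claimed about the far tail of the intensity distribution, which is expected to be non-Gaussian [15].
- The exponents $\kappa$ and $1/(4n)$ are not optimized.
- The correction is of exact order $t^{-1/2}$ while the beam radius is at most comparable to $L_0$. If $L_0$ is fixed and $t\to\infty$, Eqs. (12) and (34) remain valid, but the correction is $o(t^{-1/2})$ and its exact order is not determined here.

## VII. Conclusion

A fixed beam in a fixed turbulent medium acquires Gaussian statistics at long distances, at an algebraic rate and for moments of every order. The first correction has been found explicitly, with a remainder bound uniform in the outer scale. For the Tatarskii spectrum it governs both the approach of the scintillation index to unity and the transmittance noise of a finite receiver.

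## Appendix A: Lower bounds for $V$

Let $S(k)=\sum_{j\le n}e^{ik\cdot x_j}-\sum_{j\le n'}e^{ik\cdot y_j}$ and $\ell=\max(n,n')$. Since $\sigma\ge c$ on $|k|\le\ell$,

$$V\ge c\int_{|k|\le1}\sum_{m=1}^\ell|S(mk)|^2\,dk.$$

The numbers $S(mk)$ are differences of power sums of two lists of unit complex numbers. By Newton's identities, the first $\ell$ power sums determine a list of $\ell$ numbers up to order.

If $n\ne n'$, pad the shorter list with zeros. The two lists then differ, so the integrand never vanishes. By compactness of the torus it is bounded below, and $V\ge c$.

Now let $n=n'$ and $\zeta>0$. By compactness, the integrand is at least some $c(\zeta)>0$ unless there is a $\pi$ with $|e^{ik\cdot b_j^\pi}-1|\le\zeta$ for all $j$.

Suppose that $|b^\pi|>\delta$ for every $\pi$. Then each $\pi$ has an index $j$ with $|b_j^\pi|>\delta/\sqrt n$. The corresponding exceptional $k$ lie in strips of total area at most $C_\delta\zeta$. For small $\zeta$ these $n!$ sets cover less than half of the unit disc. Hence $V\ge c_\delta>0$.

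## Appendix B: Spreading of a localized wave

We prove (27). It is trivial for $s\le1$, so let $1\le s\le t$. Put $\phi_{x,p}(y)=\pi^{-1/2}e^{ip\cdot y-(y-x)^2/2}$ and define the Husimi function

$$H(x,p)=|(\phi_{x,p},U_sf)|^2.$$

Then $d\mu=H\,dx\,dp/(2\pi)^2$ is a random probability measure. By (24), applied with $n=m$, we have $\langle H^m\rangle\le C_ms^{-4m}$ for every $m$.

Let $\rho^f=f(x)\bar f(y)$. By (14), the characteristic function of the average measure is

$$\Big\langle\int e^{-i\xi\cdot x+ib\cdot p}d\mu\Big\rangle=e^{-(\xi^2+b^2)/4}\,m_s(\xi,b)\,\hat\rho^f(\xi,b-s\xi).$$

Setting $b=s\xi$ and using (26) shows that the $m$th moments of $x-sp-x_0$ are $O(s^{3m/2})$. Setting $\xi=0$ shows that those of $p$ are $O(t^m)$. Therefore the complement of

$$\mathcal Z=\{|x-sp-x_0|\le t^\varepsilon s^{3/2},\ |p|\le t^2\}$$

has negligible average measure.

The volume of $\mathcal Z$ is at most $Ct^9$. The part of $\mathcal Z$ where $H>t^\varepsilon s^{-4}$ therefore has average measure at most $C_mt^{9-\varepsilon(m-1)}$, which is also negligible.

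On the rest of $\mathcal Z$, at fixed $x$, the momentum lies in a disc of radius $t^\varepsilon s^{1/2}$. This part of $\mu$ thus has spatial density at most $d=Ct^{3\varepsilon}s^{-3}$ and mass at most one. Its integral against any translate of $w$ is at most $Cd^{1/6}\le Ct^\varepsilon s^{-1/2}$.

The spatial marginal of $\mu$ is $|U_sf|^2$ convolved with a fixed Gaussian. Since $w$ is bounded by a constant times its convolution with that Gaussian, (27) follows.

## Appendix C: Evaluation of the correction

The kernel $M$ is symmetric, so it suffices to consider $\pi=\mathrm{id}$ in (29). By (13),

$$-\Phi^{\rm id}_{t-s}W_{\rm id}\Phi^{\rm id}_sM=\sum_{i<j}\int dk\,\sigma(k)\,\tilde J_{s,k}(x_i,y_i)\,\tilde J_{s,-k}(x_j,y_j)\prod_{l\ne i,j}\rho_t(x_l,y_l).$$

By (14), the one-photon kernel $\tilde J_{s,k}$ has the transform

$$2\sin\frac{k\cdot\beta}2\;\exp\Big[-\int_0^tD(\gamma(s'))\,ds'\Big]\;\hat\rho_0(\xi-k,\beta_0). \tag{C1}$$

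Here $\beta=b-(t-s)\xi$ and $\beta_0=\beta-s(\xi-k)$. The path $\gamma$ is the broken line through $\beta_0,\beta,b$ at the times $0,s,t$.

We compare (C1) with $(k\cdot\beta)\exp(-a\int_0^t\gamma^2ds')$. Let $P$ be a planar Brownian motion with variance $2as$ per component, and let $X_s=\int_0^sP$. The inverse transform of the comparison function is

$$k\cdot[\,b+i(t-s)\nabla_r\,]\;\big\langle e^{ik\cdot X_s+ib\cdot P_t}\,\delta(X_t-r)\big\rangle.$$

Put $\tau=s/t$. The variable $X_t$ has density $G$. Given $X_t=r$, the pair $(X_s,P_t)$ is Gaussian with means $hr$ and $3r/2t$. Its variances per component are $v\omega$ and $at/2$, and its covariance is $-at^2\tau^2(1-\tau)/2$. Substituting these values and completing the square gives exactly $J_{\tau,k}$ of Eq. (10).

From (10) and the inequality $(1-\tau)tb^2\le2tb'^2+2t^3\tau^4(1-\tau)^3k^2$,

$$|J_{\tau,k}|\le C|k|\,t^{-7/2}\exp\big\{-c[t\tau(1-\tau)]^3k^2-c(1-\tau)tb^2\big\}. \tag{C2}$$

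Since $k^2\sigma\le A|k|^{-5/3}$, the $k$ integral in (11) is at most $Ct^{-15/2}[\tau(1-\tau)]^{-1/2}e^{-c(1-\tau)tb^2}$. Consequently

$$|K_t(x,y;x',y')|\le Ct^{-13/2}\big(1+\sqrt t\,|x-y|\big)^{-1}. \tag{C3}$$

The same bound shows that the ranges $\tau<t^{-\theta}$ and $1-\tau<t^{-\theta}$ contribute $O(t^{-13/2-\theta/2})$ to $K_t$.

It remains to treat $s,\,t-s\ge t^{1-\theta}$. Suppose first that $|b|$, $|\beta|$ and $|\beta_0|$ are all at most $t^{-1/2+\theta}$. Then $|k|\le4t^{-3/2+2\theta}$, and $\xi$ ranges over an area $O(t^{-3+4\theta})$. By (4), the relative difference between (C1) and the comparison function is $O(t^{-1/2+\theta})$.

Otherwise, (15) applied to the two legs of $\gamma$ bounds both exponentials by $e^{-ct^\theta}$. The $\xi$ integrals then grow at most polynomially in $t$. For (C1) this follows from $|\beta|\le|\beta_0|+t|\xi-k|$ and the decay of $\hat\rho_0$, and for the comparison function it follows from its Gaussian form. Altogether,

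$$\sup_{x,y}|\tilde J_{s,k}-J_{\tau,k}|\le C|k|\Big[t^{-4+6\theta}\,\mathbf 1\{|k|\le4t^{-3/2+2\theta}\}+e^{-ct^\theta}\Big].$$

Combined with (C2), this shows that replacing $\tilde J$ by $J$ changes the integral over $s$ and $k$ by $O(t^{-7+7\theta})$. This is smaller than $t^{-13/2-\theta/2}$.

Finally, smoothing with $\varphi_\lambda$ is bounded in the supremum norm, so it preserves these errors. It changes $\rho_t$ negligibly, by Sec. IV C. The derivatives of (10) of order $m$ in $(x,y)$ are bounded by $C_m|k|t^{-7/2}(\sqrt t+|k|)^m$, and all moments of $\varphi$ of positive order vanish. Hence smoothing changes $K_t$ by $O(t^{-m\varepsilon})$ for every $m$. Since $|\rho_t|\le Ct^{-3}$, all these errors lie within the remainder of (12).
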